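\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lock}{Lock}

\title{Improved bounds for the size of the finite terminal assembly of a directed non-cooperative tile assembly system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract tile assembly model (aTAM) describes the self-assembly of DNA tiles. In its non-cooperative variant, one matching glue is enough to attach a tile. A system is \emph{directed} if it has a single terminal assembly. Ivanov and Regnault proved that when this assembly is finite, its width and height are at most $58|T|+7|\sigma|+30$, where $T$ is the tile set and $\sigma$ is the seed.

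We lower this bound to $16|T|+5D$, where $D<|\sigma|$ is the width (resp.\ height) of the seed. More precisely, the assembly extends at most $8|T|+2D$ beyond the seed in each of the four directions. The proof is self-contained. We also construct directed systems with a one-tile seed that reach distance $(2-\varepsilon)|T|$. The best constant for the distance from the seed therefore lies between $2$ and $8$; we do not determine it.
\end{abstract}

\section{Introduction}

Since the experiment of Adleman \cite{Adleman}, DNA has served as a material for computing. One way to program it is to design small complexes that stick to each other selectively and to let them aggregate around a seed. Fractal patterns have been grown in this way \cite{RPW04}.

The \emph{abstract tile assembly model} (aTAM) \cite{Win98,RW00} idealizes these complexes as square tiles with a glue on each side. The number of tile types plays the role of the size of a program. When a tile can be required to match two neighbours at once, the model simulates Turing machines, and very small programs build very large finite shapes \cite{RW00,ACGH01}.

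\subsection{Non-cooperative aTAM}

In the non-cooperative model, also called temperature $1$, a single match suffices. A growing path can then be controlled only by putting an obstacle in its way. In three dimensions this is enough to simulate Turing machines \cite{CFS11}. In the plane, the model is not intrinsically universal \cite{MW17} and obeys a pumping lemma \cite{MRW20}, and the directed systems are decidable \cite{DPS11,MR21}.

Obstacles can nevertheless save tile types. Meunier \cite{Meu15} built \emph{efficient paths}: systems whose terminal assemblies are all finite and of diameter $(2-\varepsilon)|T|$. Meunier and Regnault \cite{MR19} reached $\Omega(|T|\log|T|)$. Ivanov and Regnault \cite{IR26} then showed that directed systems cannot do so well. A finite terminal assembly of a directed system extends at most $29|T|+3|\sigma|+15$ beyond the seed, and its width and height are at most $58|T|+7|\sigma|+30$. This is the best previous bound that we know of.

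\subsection{Our contribution}

We replace these two bounds by $8|T|+2D$ and $16|T|+5D$ (Theorem~\ref{thm:upper}). The seed now counts only through its width or height $D$, and $|T|$ may be replaced by the number of glue types used along the direction considered. In the other direction, we show that the ratio $2-\varepsilon$ is attained by directed systems (Theorem~\ref{thm:lower}). The constructions of \cite{Meu15} are not stated to be directed. Two questions remain open: the exact constant, and whether the term $2D$ can be removed.

Several ideas come from earlier work. Visible glues and the pasting of a suffix behind a \emph{shield} are from \cite{MW17,MRW20}. Lemma~\ref{lem:west} and the counting of glue types in Lemma~\ref{lem:uturn} are versions of arguments in \cite{MRW20,IR26}. Our near and far keys play the role of the ``main'' and ``backup'' protected glues of \cite{IR26}. The lower bound follows the principle of \cite{Meu15}, which is to reuse a segment while blocking its earlier continuation and to keep the unwanted copies far apart.

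Three ingredients of the upper bound are new. One fixed path, chosen by a connectivity condition, has short U-turns in both orientations, so no canonical paths are needed. Shields are read off from the connected components of a vertical strip. Finally, a double count replaces the four classes of glues of \cite{IR26} by a factor $3$.

Section~\ref{sec:def} gives the definitions and Section~\ref{sec:road} a roadmap. Section~\ref{sec:uturn} bounds U-turns, Section~\ref{sec:keys} selects the glues used for pasting, and Section~\ref{sec:count} concludes the proof. Section~\ref{sec:lower} gives the lower bound.

\section{Abstract tile assembly model}\label{sec:def}

\subsection{General definitions and main theorems}

A \emph{tile type} is a unit square with a glue on each side. An \emph{assembly} is a partial function from $\mathbb Z^2$ to a finite set $T$ of tile types, with connected domain. Two adjacent tiles form a \emph{bond} if their abutting glues are equal and have positive strength. The tiles and bonds form the \emph{binding graph}.

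A system $(T,\sigma,1)$ has a finite \emph{seed} $\sigma$ whose binding graph is connected. An assembly is \emph{producible} if it is obtained from $\sigma$ by adding tiles one at a time, each at an empty position and with at least one bond. It is \emph{terminal} if no tile can be added. The system is \emph{directed} if it has exactly one producible terminal assembly $\gamma$. Every producible assembly is then a subassembly of $\gamma$, which gives the following fact.

\begin{fact}\label{fact:grow}
Let $\alpha$ be a subassembly of $\gamma$ that contains $\sigma$ and has a connected binding graph. Every tile that binds to $\alpha$ at an empty position is a tile of $\gamma$.
\end{fact}

We write $e_\alpha$ and $w_\alpha$ for the largest and smallest abscissa of a finite assembly $\alpha$. Its \emph{width} is $e_\alpha-w_\alpha$, and its \emph{height} is defined likewise.

\begin{theorem}\label{thm:upper}
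Let $(T,\sigma,1)$ be directed, with finite terminal assembly $\gamma$. Let $D$ be the width of $\sigma$, and let $k\le|T|$ be the number of glue types on the horizontal bonds of $\gamma$. Then
\[ e_\gamma-e_\sigma\le 8k+2D . \]
The symmetric bounds hold in the other three directions. In particular, $\gamma$ has width at most $16|T|+5D$, and the same holds for heights.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ and every large enough $t$, some directed system with $t$ tile types and a one-tile seed has a finite terminal assembly with $e_\gamma-e_\sigma\ge(2-\varepsilon)t$.
\end{theorem}

Until Section~\ref{sec:lower} we fix a system as in Theorem~\ref{thm:upper}. We may assume that $e_\gamma>e_\sigma$, so that $k\ge1$.

\section{State of the art, roadmap and main obstacles}\label{sec:road}

\subsection{Paths}

Let $G$ be the binding graph of $\gamma$, drawn with tiles at integer points and bonds as unit segments. Paths are simple. They may start or end at the midpoint of a bond. The part of a path $P$ between two of its points is $P[y,y']$, and a dot stands for an end of $P$. The abscissa of a point $y$ is $x(y)$.

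A \emph{column} is a vertical line with abscissa in $\mathbb Z+\frac12$. A \emph{crossing} of a path is a point where it crosses a column. It \emph{points} east or west, and its \emph{type} is the glue of its bond. A \emph{route} is a path of $G$ whose first tile, and no other, belongs to $\sigma$. The \emph{past} $\Pi_y$ of a crossing $y$ of a route consists of the seed and the part of the route before $y$. It is connected.

A \emph{disc} is the inside of a simple closed polygon. Unbounded regions are treated as discs by cutting them with a large box. Besides the Jordan curve theorem, we use one standard fact: every component of the intersection of two discs is a disc, bounded by pieces of the two boundaries. Every statement below has a mirror image, in which north is exchanged with south and left with right.

Let $y_1,y_2$ be crossings of two routes, possibly the same route, with equal type and direction. To \emph{superpose} them is to translate two copies of the picture so that both crossings are at the origin. An index $1$ or $2$ then indicates the copy.

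\begin{lemma}\label{lem:transfer}
Superpose $y_1$ and $y_2$. Let $A$ be a connected subgraph of $G_1\cup G_2$ that contains the position $o$ following the origin and no position of $\Pi_1\cup\Pi_2$. Then $A$ is \emph{common}: it is a subgraph of both $G_1$ and $G_2$, with the same tiles. If $A\subseteq G_1$, it is enough that $A$ avoid $\Pi_2$.
\end{lemma}

\begin{proof}
The tile of $\gamma_1$ at $o$ binds to $\Pi_2$, so by Fact~\ref{fact:grow} both copies have the same tile at $o$. Add the other vertices along a spanning tree of $A$. Suppose that the next one is attached by a bond of $G_1$. Its tile in $\gamma_1$ binds, at an empty position, to the union of $\Pi_2$ and the vertices already added. So it is a tile of $\gamma_2$. The case of a bond of $G_2$ is symmetric, and is not needed when $A\subseteq G_1$.
\end{proof}

\subsection{Visible glues}

A \emph{record route} is a route $Q$ whose last tile is strictly east of its other tiles and of the seed. Let $M$ be the abscissa of that tile. A crossing $y$ of $Q$ is \emph{low} if it is the lowest point of $Q\cup\sigma$ on its column. These are the glues visible from the south of \cite{MW17}. Let $l_y$ be the ray going south from $y$.

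The curve $l_y\cup Q[y,\cdot]$ splits the half-plane $x<M$ in two. The past of $y$ lies on one side, and we call the other one the \emph{outer side} of $y$. It is the right side if $y$ points east, and the left side if $y$ points west.

\begin{lemma}\label{lem:order}
Let $y$ be a low crossing of $Q$. Every column that meets $Q\cup\sigma$ and lies in the direction in which $y$ points has a low crossing. That crossing comes after $y$ and points the same way. If $y$ points west, then $Q[y,\cdot]$ goes strictly further west than $\Pi_y$.
\end{lemma}

\begin{proof}
The far south of such a column is on the outer side of $y$. Going up, we therefore meet $Q[y,\cdot]$ before we can meet $\Pi_y$. We meet it from the outer side, which fixes the direction. If $y$ points west, the closure of the outer side contains all points at least as far west as the westernmost point of $Q[y,\cdot]$, and it contains no tile of $\Pi_y$.
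\end{proof}

\subsection{Summary of the main obstacles}

The proof is a pigeonhole argument on columns. Suppose that two columns are crossed by the same glue. A path from the western crossing to the east end of $\gamma$, pasted at the eastern crossing, would go beyond that end. So it is blocked, and by Lemma~\ref{lem:transfer} it is blocked by the past. We must select crossings whose past is harmless.

As in \cite{MRW20,IR26}, the past will be hidden behind long branches of $\gamma$. This fails if a path winds around the seed, or goes around the end of such a branch and comes back. Following \cite{IR26}, we call the obstacles \emph{locks}. Put
\[ U=2k+D. \]

\begin{lock}\label{lock:west}
Few low crossings of a record route point west.
\end{lock}

\begin{lock}\label{lock:uturn}
Some route to the east end of $\gamma$ has no U-turn longer than $U$ east of the seed.
\end{lock}

These two locks are solved in Section~\ref{sec:uturn}. They let us work with the columns $c$ such that $e_\sigma+k<c<e_\gamma-2U$. We call this set of columns the \emph{window}.

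\begin{lock}\label{lock:count}
The window contains at most $3k$ columns.
\end{lock}

This is proved in Sections~\ref{sec:keys} and~\ref{sec:count}, and gives $e_\gamma-e_\sigma\le k+3k+2U=8k+2D$.

\section{U-turn}\label{sec:uturn}

Both locks of this section follow from one pumping argument. Instead of choosing paths by priority, we follow the boundary of the intersection of two regions.

\subsection{The pumping step}

Let $y_1,y_2$ be crossings of the same type, pointing east, met in this order by a route $P$. Put $v=y_2-y_1$ and $W=P[y_1,y_2]$, and assume that $v_x>0$. Let $l_1,l_2$ be the rays going south from $y_1,y_2$. Let $d<x(y_2)$ be an integer such that $P$ reaches the line $x=d$ after $y_2$, and let $S$ be the part of $P$ from $y_2$ to the first such point.

Call a path of $G$ \emph{admissible} if it starts at $y_1$, stays in $x>d-v_x$, avoids $\Pi_{y_1}$ and $l_1$, and ends at a tile strictly east of its other tiles and of $\Pi_{y_1}$.

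\begin{lemma}\label{lem:pump}
The following conditions cannot all hold.
\begin{enumerate}
\item[(a)] The rays $l_1$ and $l_2$ meet $\Pi_{y_2}\cup S$ only at their starting points.
\item[(b)] $S$ extends along grid lines to a simple curve $S^*$ that goes to infinity and avoids $\Pi_{y_2}$, such that no path of $G-\sigma$ inside $x>d$ joins $y_2$ to $S^*\setminus S$.
\item[(c)] $W$ lies in $x>d-v_x$, and some admissible path goes at least as far east as $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that they hold. Since $\gamma$ is finite, there is an admissible path $A$ whose last abscissa $\rho$ is maximal. Let $\Delta_1$ be the region bounded by $l_1$, by $A$ and by the ray going south from the end of $A$. It is on the right of $A$. Its closure lies in $x>d-v_x$ and contains no tile of $\Pi_{y_1}$.

Follow $S^*$ from $y_2$ to infinity, or to its first return to $l_2$ if there is one. Together with $l_2$, or with the upper part of $l_2$, this gives a simple curve that separates the plane. Let $\Delta_2$ be its right side. The past arrives at $y_2$ from the left, so $\overline{\Delta_2}$ contains no tile of $\Pi_{y_2}$.

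Consider the component of $(\Delta_1+v)\cap\Delta_2$ that touches $y_2$ from the south-east. Follow its boundary from $y_2$, starting eastwards, for as long as it runs on $S\cup(A+v)$, and stop if it reaches the line $x=\rho+v_x$. Call the resulting curve $R$. By Lemma~\ref{lem:transfer}, $R$ is a path of $G$. It lies in $x>d$ and avoids $\Pi_{y_2}$. By (b) it does not touch $S^*\setminus S$. It does not return to $l_2=l_1+v$, because neither $S$ nor $A+v$ does. Hence $R$ reaches the line $x=\rho+v_x$.

The curve $l_2\cup S$ splits the half-plane $x>d$. The path $R$ stays on its closed right side, whereas $l_1$ can only be on its left side. So $R$ avoids $l_1$. By (c), $W$ followed by $R$ is admissible. It ends at abscissa $\rho+v_x>\rho$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:west}
At most $k$ low crossings of a record route $Q$ point west.
\end{lemma}

\begin{proof}
Otherwise two of them have the same type. By Lemma~\ref{lem:order}, the eastern one $y_1$ comes before the western one $y_2$. Apply Lemma~\ref{lem:pump} with east and west exchanged, taking for $d$ the abscissa of the last tile of $Q$. Then $S=Q[y_2,\cdot]$ and (a) holds. For (b), extend $S$ by a ray going east. For (c), cut $Q[y_1,\cdot]$ at its first westernmost tile. This path is admissible by Lemma~\ref{lem:order}.
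\end{proof}

\subsection{Linear bound for U-turns}

Fix a tile $\tau$ of abscissa $e_\gamma$. Among the routes to $\tau$, choose $P$ so that its numbers of crossings of the columns, listed from west to east, are lexicographically minimal. Then:
\begin{quote}
$(*)$ For every integer $d$, once $P$ has left a component of $(G-\sigma)\cap\{x>d\}$, it never returns to it.
\end{quote}
Indeed, we could otherwise join the first and last tiles of $P$ in that component by a path inside it. This would remove crossings of the column $d+\frac12$ and add none further west.

\begin{lemma}\label{lem:uturn}
If a tile $p$ precedes a tile $p'$ on $P$ and $x(p')\ge e_\sigma$, then $x(p)-x(p')\le U$.
\end{lemma}

\begin{proof}
Let $M$ be the largest abscissa on $P[\cdot,p']$. We may assume that $M>x(p')$. Let $t$ be the first tile of $P$ with abscissa $M$, and let $r$ be the first tile after $t$ with abscissa $x(p')$. Then $Q=P[\cdot,t]$ is a record route, and we must bound $M-x(r)$.

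Take the part of $Q$ after its last visit to the line $x=x(r)$, and extend it by a ray going east from $t$. This curve splits the half-plane $x\ge x(r)$, and $P[t,r]$ lies on one side of it. By symmetry, assume that this is the north side. Then $P[t,r]$ avoids the rays of all low crossings of $Q$.

The last crossing of $Q$ is low and points east. By Lemma~\ref{lem:order}, the low crossings that point east form a sequence $y_0,\dots,y_m$ on consecutive columns, they are met in this order, and $x(y_m)=M-\frac12$. Define the \emph{depth}
\[ \delta_i=x(y_i)-\min\{x(z): z\in P[y_i,r]\}. \]
Clearly $\delta_{i+1}\le\delta_i+1$.

We claim that $\delta_j\le\delta_i$ if $i<j$ and $y_i,y_j$ have the same type. Suppose not. Put $v=y_j-y_i$ and $d=x(y_j)-\delta_j$, and apply Lemma~\ref{lem:pump} to $y_i$ and $y_j$. Condition (a) holds because $S\subseteq P[y_j,r]$. For (b), take the rest of $P$ followed by a ray going east from $\tau$, and use $(*)$. For (c), the inequality $\delta_i<\delta_j$ says that $P[y_i,r]$ lies in $x>d-v_x$. So $P[y_i,t]$ is admissible, and it contains $W$. This contradiction proves the claim.

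The running maximum of the $\delta_i$ thus grows only at the first occurrence of a type, and by at most $1$. Hence $\delta_m\le\delta_0+k-1$. Now consider a column that meets $Q\cup\sigma$ west of $y_0$. Either its lowest point is on the seed, or it has a low crossing pointing west. By Lemma~\ref{lem:west} there are at most $D+k$ such columns, so $\delta_0\le D+k+\frac12$. Finally,
\[ M-x(r)\le\delta_m+\tfrac12\le 2k+D. \qedhere \]
\end{proof}

\subsection{Conclusion}

Fix a column $c$ of the window. Its \emph{horizon} is the column $c+2U$, and its \emph{strip} is the region $c<x<c+2U$. A \emph{cell} is a component of the subgraph of $G$ induced by the tiles of the strip. Its \emph{entries} and \emph{exits} are the points where bonds of its tiles cross the column $c$ and the horizon, respectively. A cell is \emph{spanning} if it has both an entry and an exit. Spanning cells are disjoint and cross the strip. They are therefore ordered from south to north, and their entries and exits come in the same order.

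A \emph{run} is a route stopped at its first crossing of the horizon. The \emph{last leg} of a path ending on the horizon is its part after its last crossing of $c$. The last leg of a run lies in a spanning cell, and we say that the run \emph{ends in} that cell.

\begin{corollary}\label{cor:window}
Every column $c$ of the window has the following properties.
\begin{enumerate}
\item[(P1)] The lowest and highest crossings of $c$ by any run point east.
\item[(P2)] There is a spanning cell $K$ such that some route reaches an entry of $K$ while staying in $x<c+U$. Moreover, some exit of $K$, called the \emph{good exit}, is joined to $\tau$ by a path of $G$ inside $x>c+U$.
\end{enumerate}
\end{corollary}

\begin{proof}
A run extended by half a bond is a record route. Suppose that its low crossing on $c$ points west. By Lemma~\ref{lem:order}, so do its low crossings on the columns $e_\sigma+\frac12,\dots,c$. There are more than $k$ of these, which contradicts Lemma~\ref{lem:west}. The highest crossing is symmetric.

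For (P2), apply Lemma~\ref{lem:uturn}. The route $P$ stays in $x<c+U$ until its last crossing of $c$, and in $x>c+U$ after its first crossing of the horizon. Let $K$ be the cell that it traverses in between.
\end{proof}

The rest of the upper bound uses only (P1) and (P2).

\section{Keys and guides}\label{sec:keys}

In this section we give each column of the window two \emph{slots}, one for the south and one for the north. A slot will determine, up to translation, a path of $G$ that leads into $K$. The spanning cells next to $K$ serve as shields.

\subsection{Rails and keys}

\begin{fact}\label{fact:side}
Let $X$ be a run. Let $B$ be a curve in the closed strip that ends on the horizon south of the end of $X$, and that avoids $X$ except possibly at its start. If $B$ starts at a tile of $X$, then it leaves $X$ on the right. If $B$ starts at a point of the column $c$ not on $X$, then the first crossing of $X$ above this point points east.
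\end{fact}

\begin{proof}
Let $s$ be the low crossing of $X$ on $c$. It points east by (P1), so its outer side is on the right of $X[s,\cdot]$. The curve $B$ ends in this side and cannot cross its boundary. This proves the first claim. In the second case, going up from the start of $B$, we meet either $s$ itself or the right side of $X[s,\cdot]$.
\end{proof}

Let $C$ be a spanning cell. A \emph{lower rail} of $C$ is a path in the spanning cell just below $C$, from the \emph{highest} entry of that cell to one of its exits. If there is no such cell, it is a horizontal segment across the strip, south of $\gamma$.

Let $X$ be a run that ends in $C$ and avoids a lower rail $Y$ of $C$. Let $a$ be the start of $Y$. The \emph{south key} of $X$ is the first crossing $\kappa$ of $X$ above $a$. The \emph{door} is the open segment between $a$ and $\kappa$. The door, $X[\kappa,\cdot]$, the horizon and $Y$ bound a disc $\Omega$, which is on the right of $X$ and north of $Y$.

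Among the paths of $G$ in $\overline\Omega$ from $\kappa$ to the horizon, choose a path $Z$ such that the disc $\Omega_Z$ between $Z$ and $Y$ is minimal for inclusion. This makes sense by part 2 of the next lemma. By minimality there is no \emph{shortcut}, that is, no path of $G$ through $\Omega_Z$ from $Z$ to another point of $Z$ or to the horizon.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item The key $\kappa$ points east, and $\overline\Omega$ contains no tile of $\Pi_\kappa$.
\item No path of $G$ that starts at $\kappa$ and stays in $\overline\Omega$ meets $Y$. If such a path ends on the horizon, its last leg is in $C$.
\item $Z$ ends at the lowest exit of $C$.
\item Up to translation, $Z$ depends only on the type of $\kappa$, and not on the column, the run or the rail.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The key points east by Fact~\ref{fact:side}. So the boundary of $\Omega$ turns right at $\kappa$, and the past arrives from outside. The past is connected and does not meet this boundary elsewhere.

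2. Near $Y$, the set $\overline\Omega$ lies in the closed strip and north of $Y$. Suppose that the path meets $Y$, and consider its last piece in the strip before the first meeting. This piece lies north of $Y$, so it begins on the column above $a$. It then gives an entry of the cell of $Y$ above $a$, which is impossible. A last leg ends between the ends of $Y$ and $X$, so it lies in $C$ or in the cell of $Y$. It begins above $a$, so it lies in $C$.

3. A path in $C$ from a lower exit to the last leg of $Z$ would start in $\Omega_Z$, and could leave $\Omega_Z$ only by meeting $Z$. It would contain a shortcut.

4. Superpose two keys of the same type and suppose that $Z_1\ne Z_2$. Where they first part, one of them, say $Z_1$, turns right of the other and enters $\Omega_{Z_2}$. Follow it until it meets the boundary of this disc. Up to there it lies in $G_2$, by Lemma~\ref{lem:transfer}. So it does not meet $Z_2$ or the horizon, since there is no shortcut, and it does not meet $Y_2$, by part 2. It therefore reaches the second door, from the east.

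The piece of $Z_1$ in the strip that ends there lies north of $Y_2$ and does not start on that door. So it starts at or above the origin and ends below the origin. In the first copy, this piece avoids $Y_1$ and so stays north of $Y_1$. It therefore ends on the first door. But $Z_1$ does not cross its own door.
\end{proof}

\emph{Upper rails} and \emph{north keys} are the mirror images of these notions.

\subsection{Near and far sides}

Consider the runs that end in $K$ and meet $K$ only in their last leg. For such a run, the south side is \emph{near} if the run avoids some lower rail of $K$, and \emph{far} otherwise. The north side is defined in the same way with upper rails. Choose such a run $X$ with as few far sides as possible and, subject to this, with as few crossings of $c$ as possible. We call it the \emph{main run}, and write $F$ for its last leg.

Suppose that the south side is far, and let $C$ be the spanning cell just below $K$. Then $X$ meets $C$, and it does so in a single piece. Otherwise a path inside $C$ would remove crossings without creating a far side.

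Let $X'$ be a run that follows $X$ up to a tile $b\in C$, and then goes inside $C$ to an exit without meeting $X$ again. It avoids $K$, which contains the upper rails of $C$. So $X'$ has a north key $\kappa$, and $\kappa$ lies on $X$ before $b$. Let $N$, $Z$ and $N_Z$ be the mirror images of $\Omega$, $Z$ and $\Omega_Z$ for this key. Thus $Z$ ends at the highest exit of $C$.

\begin{lemma}\label{lem:far}
Let $q$ be the last point of $X$ on $Z$.
\begin{enumerate}
\item $Z$ avoids $K$.
\item $q$ is not before $b$. After $q$, the run $X$ enters $N_Z$, and it first leaves $N_Z$ through the door.
\item $q$ is on the last leg of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A path in $K$ from $Z$ to the rail cannot meet $X'$ or the door. It would stay in $\overline N$ until it meets the rail, contradicting Lemma~\ref{lem:key}(2).

2. By Fact~\ref{fact:side}, $X'$ leaves $X$ on the right at $b$. So $X$ enters $N$ at $b$, and it never meets $X'$ again. The components of $N\setminus Z$ other than $N_Z$ are bounded by $X'$, by $Z$, and by a part of the horizon below the exits of $K$. The run $X$ can leave such a component only through $Z$. Hence $X$ meets $Z$ at or after $b$, and enters $N_Z$ after the last meeting. By Lemma~\ref{lem:key}(2), it cannot leave $N_Z$ through the rail or the horizon.

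3. Let $L$ be the last leg of $Z$, and suppose that $q\notin L$. Let $X^*$ consist of $X[\cdot,\kappa]$, $Z[\kappa,q]$ and $X[q,\cdot]$. It is a run that avoids $L$ and meets $K$ only in its last leg. We show that it has fewer far sides than $X$.

Let $B$ be a path in $C$ from the highest entry of $C$ to $L$, stopped when it first meets $L$. It is trivial if $L$ starts at that entry. Otherwise it lies north of $L$. Read backwards, it enters $N_Z$, and it stays there until it reaches the column, because there is no shortcut. So $B$ avoids $\Pi_\kappa$ and $Z[\kappa,q]$. Suppose that $B$ meets $X[q,\cdot]$ at a tile $p$. As $X$ meets $C$ in a single piece containing $b$, the path $X[q,p]$ lies in $C$, and so does not cross the door. Together with $B$ it gives a shortcut from $q$ to $L$, which is impossible. Hence $B$ followed by the rest of $L$ is a lower rail of $K$ that $X^*$ avoids.

Finally, an upper rail of $K$ that $X$ avoids is disjoint from the boundary of $N$, and it ends outside $\overline N$. So it avoids $Z$, and hence $X^*$. This contradicts the choice of $X$.
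\end{proof}

The paths $Z[q,\cdot]$ and $X[q,\cdot]$ bound, with the horizon, a disc $V$ on the left of $Z$ and on the right of $X$. The bond by which $Z$ arrives at $q$ is outside $V$. So $\overline V$ contains no tile of $\Pi_\kappa$.

Consider the paths of $G$ that follow $Z$ from $\kappa$ to a tile of $Z[q,\cdot]$, then leave $Z$ for good and reach the horizon inside $\overline V$. The run $X$ provides one. Choose one, $Z^*$, such that the disc $V^*$ between it and $Z$ is minimal for inclusion.

\begin{lemma}\label{lem:farguide}
The last leg of $Z^*$ lies in $K$ and ends at the lowest exit of $K$. Up to translation, $Z^*$ depends only on the type of $\kappa$.
\end{lemma}

\begin{proof}
The path $Z^*$ ends above the highest exit of $C$ and not above the end of $X$, so its last leg is in $K$. A path in $K$ from a lower exit to this leg would start in $V^*$ and avoid $Z$. It would give a smaller disc.

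Now superpose two such keys of the same type. By Lemma~\ref{lem:key}(4) they have the same path $Z$. If $Z_1^*\ne Z_2^*$, then one of them, say $Z^*_1$, turns right of the other where they first part. It enters $V_2^*$, either at once or when it later leaves $Z$. By Lemma~\ref{lem:transfer} it lies in $G_2$ until it meets the boundary of $V_2^*$. It does not return to $Z$, so it meets $Z_2^*$ or the horizon. In both cases the disc $V_2^*$ is not minimal.
\end{proof}

\subsection{Conclusion}

We now attach four objects to the south side of $c$.
\begin{itemize}
\item If the south side is near, the \emph{key} $\kappa$ is the south key of $X$. The \emph{guide} is $Z$, the \emph{disc} is $\Omega$, and the \emph{slot} is (south, near, type of $\kappa$).
\item If the south side is far, the key $\kappa$ is the north key of $X'$. The guide is $Z^*$, the disc is $V$, and the slot is (south, far, type of $\kappa$).
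\end{itemize}
In both cases $\kappa$ is a crossing of $X$ that points east, and $\Pi_\kappa$ avoids $K$. Moreover:
\begin{enumerate}
\item[(G1)] The guide is a path of $G$ that starts at $\kappa$ and avoids $\Pi_\kappa$. Its last leg is in $K$ and ends at the lowest exit of $K$. Up to translation it depends only on the slot.
\item[(G2)] The disc borders $F$ on the south. Its closure contains no tile of $\Pi_\kappa$, and its boundary contains no tile of $K\setminus F$.
\end{enumerate}
The north slot is defined symmetrically.

\section{Counting the columns and conclusion}\label{sec:count}

A slot is \emph{used} if some column of the window has it. The westernmost such column \emph{owns} it. We show that every column owns a slot, and that some columns own two.

\subsection{Combining two identical slots}

\begin{lemma}\label{lem:escape}
Let $c_1<c_2$ have the same slot, and superpose their keys. Then no common path inside $K_1\cap K_2$ joins the last leg of the guide to the good exit of $c_1$.
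\end{lemma}

\begin{proof}
The two strips coincide, and the guide is common by (G1) and Lemma~\ref{lem:transfer}. Suppose that such a path $B$ exists. Let $E$ be the path of $G_1$ from the good exit to $\tau_1$ given by (P2). Since $c_1<c_2$, it ends east of all of $\gamma_2$. Let $p$ be its first tile that is not a tile of $\gamma_2$, let $z$ be the position of $p$, and let $E'$ be the part of $E$ before $p$.

The union of $\Pi_2$, the guide, $B$ and $E'$ is a connected subassembly of $\gamma_2$. By Fact~\ref{fact:grow}, it must occupy $z$. The last three parts agree with $\gamma_1$, so $z$ is a position of $\Pi_2$. In particular $z\notin K_2$.

Now take the union of the seed, the route to $K_2$ given by (P2), the cell $K_2$ and $E'$. It is another connected subassembly of $\gamma_2$. It does not occupy $z$, because $z$ is more than $U$ east of the origin while the seed and that route are not. So $p$ is a tile of $\gamma_2$ by Fact~\ref{fact:grow}, a contradiction.
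\end{proof}

\begin{lemma}\label{lem:one}
Every column of the window owns at least one of its two slots.
\end{lemma}

\begin{proof}
Call a tile of the main run $X$ a \emph{contact} if it lies in the strip, outside $K$, and at distance $1$ from a tile of $K$. By symmetry, assume that there is no contact, or that the first contact $z$ along $X$ is south of $F$.

In the second case, take a path in $K$ from $F$ to a neighbour of $z$, followed by the step to $z$. After its last point on $F$, this curve is south of $F$ and enters the south disc. By (G2) it does not meet the boundary of that disc before $z$. So $z$ is in the closed disc, and is not in the past of the south key. In both cases, that past contains no contact.

Suppose that a column $c_1$ further west has the same south slot as our column $c_2$, and superpose the keys. Explore $K_1$ along a spanning tree, starting from the last leg of the guide. Each new position is in the strip and next to a tile of $K_2$, so it is not in $\Pi_2$. By Lemma~\ref{lem:transfer} it is common, and it then belongs to $K_2$. Thus $K_1$ is common and contained in $K_2$. This contradicts Lemma~\ref{lem:escape}.
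\end{proof}

\subsection{Combining a near slot and a far slot}

The slots (north, near, $g$) and (south, far, $g$) both come from a north key of type $g$. We call them \emph{partners}, and likewise for their mirror images. There are $2k$ pairs of partners.

\begin{lemma}\label{lem:two}
If a column has the slot \textup{(north, near, $g$)} and the slot \textup{(south, far, $g$)} is used, then this column owns its south slot.
\end{lemma}

\begin{proof}
Let $c_2$ be this column and let $X$ be its main run. Let $Y$, $\kappa$, $Z$ and $N_Z$ be the upper rail, the key, the guide and the minimal disc of its north side.

\emph{Step 1: a path from $K_2$ to the north door.} Superpose $\kappa$ with the key of a column that has the slot (south, far, $g$). By Lemma~\ref{lem:key}(4), the path $Z$ is the same for both. By Lemma~\ref{lem:far}, the main run of the other column leaves the last leg of $Z$ on the left, at a tile $q$, and goes to its own door without meeting $Z$ again. Call this path $\lambda$. The last piece in the strip of $Z[\kappa,q]\lambda$ lies south of the rail of the other column and does not start on its door. So it starts at or below the origin and ends above the origin.

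Seen from $c_2$, the path $\lambda$ enters $N_Z$. As long as it stays in $\overline{N_Z}$, it lies in $G$ by Lemma~\ref{lem:transfer}, and it avoids $Y$ by Lemma~\ref{lem:key}(2). It does not meet $Z$ or the horizon. So it meets the door of $c_2$, at the latest at the end of its last piece. Cut it at the first such point. It starts in $K_2$ and its interior is in $N_Z$, so it avoids the seed and the part of $X$ before $F$.

\emph{Step 2: a disc free of the past.} Let $\mu$ be a path in $K_2\cup\lambda$ from the lowest exit $u_0$ of $K_2$ to the end of $\lambda$. The path $\mu$, the upper part of the door, $Y$ and the horizon bound a disc $V_2$. Its boundary avoids the seed and the part of $X$ before $F$. At the end of $\lambda$, the disc occupies the north-east corner. So the lower part of the door is outside $V_2$, and so is $\kappa$. Hence $\overline{V_2}$ contains no tile of the seed or of $X$ before $F$.

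\emph{Step 3: the contradiction.} Suppose that a column $c_1<c_2$ has the same south slot, and superpose the south keys. By (G1), $u_0$ is the lowest exit of both $K_1$ and $K_2$. Let $u_1$ be the good exit of $c_1$. We have $u_1\ne u_0$ by Lemma~\ref{lem:escape}. A path $E$ in $K_1$ from $u_0$ to $u_1$ bounds, with the horizon, a disc $V_1$ inside the strip. The past $\Pi_1$ starts outside the strip and avoids $K_1$ and the horizon, so it avoids $\overline{V_1}$.

Take the component of $V_1\cap V_2$ that borders the horizon just above $u_0$. Its boundary consists of a segment of the horizon and a curve $R$ from $u_0$ to the lower of $u_1$ and the end of $Y$. The curve $R$ stays in the strip and is made of pieces of $E$, $\mu$ and $Y$. Follow it from $u_0$, until it first touches $Y$ if it does. This part avoids both pasts and is attached to the guide, so it is common by Lemma~\ref{lem:transfer}. It therefore lies in $K_1\cap K_2$. As $Y$ is disjoint from $K_2$, the curve $R$ never touches $Y$. So $R$ ends at $u_1$, contradicting Lemma~\ref{lem:escape}.
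\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $n$ be the number of columns of the window, and let $n_2$ be the number of those that own two slots. By Lemma~\ref{lem:one}, exactly $n+n_2$ slots are used. Let $m\le 2k$ be the number of pairs of partners in which both slots are used. Then $n+n_2\le 2k+m$.

In each of these $m$ pairs, the owner of the near slot owns both of its slots, by Lemma~\ref{lem:two} or its mirror image. A column arises in this way from at most two pairs, so $n_2\ge m/2$. Hence
\[ n\le 2k+m/2\le 3k, \]
which solves Lock~\ref{lock:count}. Since $n\ge e_\gamma-e_\sigma-k-2U$, we obtain $e_\gamma-e_\sigma\le 4k+2U=8k+2D$. The other directions are symmetric, and the width is at most $D+2(8k+2D)$.
\end{proof}

Most of this bound pays for long U-turns. Suppose that no route ever moves back west by more than $u\ge1$. Then (P2) holds with $U=u$. Property (P1) holds for every $c>e_\sigma+u$, because a low crossing pointing west is followed by a visit west of the seed (Lemma~\ref{lem:order}). The same count then gives
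\begin{equation}\label{eq:short}
e_\gamma-e_\sigma\le 3k+3u .
\end{equation}

\section{Efficient paths in the directed case}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The construction has $n$ long \emph{beams}, each used twice. After a beam, a path shared by all beams goes back west, returns, and bumps into a hook that identifies the beam. This happens above the beam on its first use and below it on its second use.

\paragraph{Tile types.} Every tile type except the seed has one \emph{input} side. Its other sides are \emph{outputs} or are inert. Each glue is the input of exactly one type, and otherwise occurs only as an output on the opposite side. A \emph{wire} is a path of new tile types, each attached by its input to an output of the previous one.

Fix $n$ and $\ell$, and put $L=\ell+n+3$. There are $2n$ \emph{stages}, in the order
\[ (1,+),\dots,(n,+),(1,-),\dots,(n,-). \]
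We describe the wires in coordinates local to a stage. For each \emph{upper} wire there is a \emph{lower} wire, with new types, which is its mirror image in the row $0$. The only difference is that lower teeth use numbers $H^-_b$ in place of $H^+_b$.
\begin{itemize}
\item \emph{Beam} $a$, for $1\le a\le n$, goes from $(1,0)$ to $(\ell+2,0)$. Its last tile starts the upper and lower hooks $a$.
\item \emph{Upper hook} $a$ goes north from $(\ell+2,1)$ to $(\ell+2,a)$, west to $(\ell+1,a)$, and north to $(\ell+1,n+1)$. Its last tile starts the upper reader.
\item The \emph{upper reader} is shared by all beams. It goes west from $(\ell,n+1)$ to $(0,n+1)$, north to $(0,n+2)$, east to $(\ell+2,n+2)$, and south to $(\ell+2,2)$.
\item \emph{Upper tooth} $b$, for $1\le b\le n$, starts on the east side of the reader's tile $(\ell+2,b+1)$. It goes east to abscissa $\ell+2+b$, south to the row $-H_b^+$, and east to abscissa $L-1$. Here $H_1^+>\dots>H_n^+\ge1$ are chosen below.
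\item The \emph{entry} of stage $(a,+)$ has its input on the west. It goes north from $(0,-n-1)$ to $(0,0)$, and its last tile starts beam $a$. The entry of stage $(a,-)$ has the mirror shape, and also starts beam $a$.
\end{itemize}
The last tile of upper tooth $b$ has an east output, which starts the entry of the stage following $(b,+)$. In the same way, lower tooth $b$ starts the entry of the stage following $(b,-)$, if there is one. The seed is the first tile of the entry of $(1,+)$, with its input removed.

\paragraph{The terminal assembly.} Consider stage $(a,+)$. The entry, the beam and both hooks grow. The lower reader is stopped at $(0,-n-1)$ by the entry. The upper reader grows until it runs into the upper hook at $(\ell+2,a)$, or until it ends when $a=1$. So exactly the upper teeth $b\ge a$ grow. They are nested, hence disjoint, and they lie east of the hooks. Each of them starts a later stage at abscissa $L$. Stage $(a,-)$ is symmetric.

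Let $\Phi_s$ be the tree of tiles grown in this way from the first tile of stage $s$. It lies in $x\ge0$ and uses only the teeth of stage $s$ and of later stages. Its height does not depend on $\ell$. We may therefore choose the numbers $H^\pm_b$ from the last stage to the first, independently of $\ell$. Take the gap between $H^\pm_b$ and $H^\pm_{b+1}$ larger than the sum of the heights of the trees started by these two teeth. The trees started by different teeth of a stage are then disjoint. They are also disjoint from the stage and its teeth, which lie in $x<L$.

So $\gamma=\Phi_{(1,+)}$ is a finite assembly. In this tree, every input faces the parent of its tile, and every output faces either a child or an ancestor of its tile. By induction, every producible assembly is a subtree of $\gamma$ that contains the ancestors of each of its tiles. Indeed, the only exposed glues of such a subtree are outputs facing a missing child, and only that child can bind there. Hence the system is directed, with terminal assembly $\gamma$.

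\paragraph{Size.} Only the beams and the two readers depend on $\ell$. So $|T|=(n+4)\ell+O_n(1)$. One branch of $\gamma$ goes through all $2n$ stages, so $e_\gamma-e_\sigma\ge 2n\ell$. Choose $n$ such that $2n/(n+4)>2-\varepsilon$. Given a large $t$, take the largest $\ell$ with $|T|\le t$, and add inert tile types to reach exactly $t$. This proves Theorem~\ref{thm:lower}. \qed

\medskip
In these systems no route moves back west by more than $\ell+2$, which is a small fraction of $|T|$ when $n$ is large. By \eqref{eq:short}, the best constant for systems whose U-turns have length $o(|T|)$ thus lies between $2$ and $3$. For general systems it lies between $2$ and $8$.

\begin{thebibliography}{99}

\bibitem{Adleman} L. M. Adleman. Molecular computation of solutions to combinatorial problems. \emph{Science} 266:1021--1024, 1994.

\bibitem{ACGH01} L. M. Adleman, Q. Cheng, A. Goel and M.-D. Huang. Running time and program size for self-assembled squares. In \emph{STOC}, 2001.

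\bibitem{CFS11} M. Cook, Y. Fu and R. T. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{SODA}, 2011.

\bibitem{DPS11} D. Doty, M. J. Patitz and S. M. Summers. Limitations of self-assembly at temperature 1. \emph{Theoretical Computer Science} 412:145--158, 2011.

\bibitem{IR26} S. Ivanov and D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. In \emph{ICALP}, LIPIcs 374, article 115, 2026. The constants quoted here are from the full version, arXiv:2405.18630.

\bibitem{Meu15} P.-\'E. Meunier. Non-cooperative algorithms in self-assembly. In \emph{DNA 21}, 2015. arXiv:1406.6889.

\bibitem{MR19} P.-\'E. Meunier and D. Regnault. Non-cooperatively assembling large structures. In \emph{DNA 25}, 2019. arXiv:1902.02253.

\bibitem{MR21} P.-\'E. Meunier and D. Regnault. Directed non-cooperative tile assembly is decidable. In \emph{DNA 27}, LIPIcs 205, article 6, 2021.

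\bibitem{MRW20} P.-\'E. Meunier, D. Regnault and D. Woods. The program-size complexity of self-assembled paths. In \emph{STOC}, 2020. arXiv:2002.04012.

\bibitem{MW17} P.-\'E. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. In \emph{STOC}, 2017.

\bibitem{RPW04} P. W. K. Rothemund, N. Papadakis and E. Winfree. Algorithmic self-assembly of DNA Sierpinski triangles. \emph{PLoS Biology} 2(12):e424, 2004.

\bibitem{RW00} P. W. K. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. In \emph{STOC}, 2000.

\bibitem{Win98} E. Winfree. \emph{Algorithmic self-assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
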